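\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathfrak C}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\tp}{\operatorname{ga-tp}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\univ}{\sqsubset}
\newcommand{\rest}{\mathord{\restriction}}
\renewcommand{\thepart}{\Roman{part}}

\begin{document}

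\title[Uniqueness of Limit Models]{A Short Proof of the Uniqueness of Limit
Models in Categorical Classes with No Maximal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of VanDieren's theorem that, in the
context of Shelah and Villaveces and under her Hypothesis~1, limit models are
unique below the categoricity cardinal. The main new step obtains
superstability, in the form of global invariant types, from Fodor's lemma. The
proof needs no club guessing, reduced towers, strong types or directed systems.
\end{abstract}
\maketitle

\section*{Introduction}

Morley's proof of his categoricity theorem \cite{Mo} rests on the uniqueness of
saturated models. For an abstract elementary class (AEC) without the
amalgamation property this tool is missing, and limit models are used in its
place. Shelah and Villaveces \cite{ShVi} studied them in the following context,
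as a step towards Shelah's categoricity conjecture. We take the axioms of an AEC
as known (see \cite{Ba}).

\begin{assumption}\label{assm}
\begin{enumerate}
\item $\K$ is an AEC in which no model is maximal.
\item $\LS(\K)\leq\mu<\lambda$, and $\K$ is categorical in $\lambda$.
\item GCH and the weak diamond $\Phi_{\mu^+}(S^{\mu^+}_{\cf(\mu)})$ hold.
\end{enumerate}
\end{assumption}

We write $\prec$ for the reflexive ordering of $\K$, and $\K_\mu$ for the class
of its models of cardinality $\mu$. Embeddings of models are always
$\prec$-embeddings.

\begin{definition}
\begin{enumerate}
\item $M\in\K_\mu$ is an \emph{amalgamation base}, or just a \emph{base}, if any
two extensions of $M$ in $\K_\mu$ can be amalgamated over $M$.
\item $N\succ M$ is \emph{universal over} $M$ if each extension of $M$ in
$\K_\mu$ embeds in $N$ over $M$. If moreover $M$ and $N$ are bases, we write
$M\univ N$.
\item A \emph{$\univ$-chain} is a sequence $\langle M_i\mid i<\theta\rangle$ of
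limit length with $M_i\univ M_j$ for $i<j$. If the chain is continuous, its
union is a \emph{$(\mu,\theta)$-limit over $M_0$}. A \emph{limit model} is such
a union with $\theta<\mu^+$.
\end{enumerate}
\end{definition}

The main claim of \cite{ShVi} is that any two limit models over $M$ are
isomorphic over $M$, whatever their lengths. VanDieren found gaps in the
argument. The main theorem of her paper \cite[Theorem II.9.1]{Va1} is the same
statement under one more hypothesis, whose terms are explained in Sections
\ref{s:types} and \ref{s:towers}.

\begin{description}
\item[Hypothesis 1] If a tower in $\C$ is continuous, then some amalgamable
tower in $\C$ extends it.
\end{description}

We prove this theorem here (Theorem \ref{main}). The condition in \cite{Va1}
that $\lambda$ be at least the Hanf number is not needed.

The proof in \cite{Va1} had to be corrected in turn, and the erratum \cite{Va2}
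covers $\lambda=\mu^+$. VanDieren then traced the difficulty to a symmetry
property of splitting \cite{Va3,Va4}. Vasey derived symmetry for every
$\lambda>\mu$ and so completed the repair (Corollary 5.16 of \cite{Vas1} and the
corollary after it). The resulting proof has four layers.
\begin{enumerate}
\item Bases are dense, universal extensions exist, and limit models are bases
\cite{ShVi,Va1}.
\item There are no long splitting chains \cite[Theorem 2.2.1]{ShVi}. The
corrected proof \cite{BGVV} treats continuity and alternations of splitting
separately and uses club guessing.
\item Splitting is symmetric. Otherwise there is an order property \cite{VV},
which is refuted by extracting strict indiscernibles \cite{Vas1}.
\item Reduced towers are continuous, and an array of towers on growing index
sets ends in a relatively full tower \cite{Va1,Va3,GVV}.
\end{enumerate}
For classes with amalgamation the last layer was streamlined in
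\cite[Section 5]{Vas2}; see \cite{BeMa,Be} for recent versions. These still use
both reduced and full towers, and they take forms of (2) and (3) as hypotheses.

Our main simplification is in (2). As in \cite{ShVi,BGVV}, we place a copy
$a_\delta$ of a putative counterexample at stationarily many $\delta<\mu^+$ and
compare the copies in an Ehrenfeucht--Mostowski model. Those papers get a
contradiction from two of the copies, and club guessing is needed to position
them. We keep stationarily many. Their types fit together into one global type,
and stability alone makes a global type invariant over some base. This is
already the contradiction.

The argument produces global invariant types, and these shorten the later
layers. The calculus of non-splitting extensions and strong types becomes
unnecessary. Symmetry says that two invariant types commute, which we prove
directly. Towers are extended by moving models with automorphisms, and the final
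array consists of $\omega$ towers of one fixed length. We keep from
\cite{ShVi,Va1} the plan of an array whose union is a limit model in two ways,
and from \cite[Section 7]{Va1} the induction on the length of a tower. Other
borrowed arguments are credited where they occur.

Beyond textbook material we quote only the existence of Ehrenfeucht--Mostowski
models and the diamonds that follow from GCH. All four layers, including the
first, are proved below. There are three parts.

\smallskip
\noindent{\bf Part I} sets up limit models (\S\ref{s:limit}), Galois-types
(\S\ref{s:types}), invariant types (\S\ref{s:inv}) and towers
(\S\ref{s:towers}).

\noindent{\bf Part II} constructs continuous extensions of towers
(\S\ref{s:cont}) and proves the theorem (\S\ref{s:main}).

\noindent{\bf Part III} records where the hypotheses were used (\S\ref{s:hyp}).

\part{Preliminaries}
\renewcommand{\thetheorem}{\Roman{part}.\arabic{section}.\arabic{theorem}}

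Assumption \ref{assm} is in force from now on. We abbreviate
$\bigcup_{i<\gamma}M_i$ to $M_{<\gamma}$, and $A\cup\{a\}$ to $Aa$.

\section{Limit Models and Amalgamation Bases}\label{s:limit}

The results of this section are due to Shelah and Villaveces \cite{ShVi}, and
the use of the weak diamond follows \cite[Theorem I.3.13]{Va1}. We start with
the two facts that we quote.

\begin{fact}[Claim 0.6 of \cite{Sh394}, or see \cite{Ba}]\label{EM}
Since $\K$ has arbitrarily large models, there are a set of at most $\mu$ terms
and, for each linear order $I$, a model $\EM(I)\in\K$ with
$|I|\leq\|\EM(I)\|\leq|I|+\mu$, such that:
\begin{enumerate}
\item the elements of $\EM(I)$ are the values $\tau(u)$ of terms at finite
tuples from $I$;
\item each order embedding $h:I\to J$ induces an embedding
$\tau(u)\mapsto\tau(h(u))$ of $\EM(I)$ in $\EM(J)$.
\end{enumerate}
\end{fact}

\begin{fact}\label{wd}
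Let $\theta\leq\mu$ be regular. Let $F(\nu,h)\in\{0,1\}$ be defined for all
$\delta<\mu^+$, $\nu\in{}^\delta2$ and $h\subseteq\delta\times\delta$. Then there
is $g\in{}^{\mu^+}2$ such that for all $\eta\in{}^{\mu^+}2$ and
$h\subseteq\mu^+\times\mu^+$, stationarily many $\delta$ of cofinality $\theta$
satisfy $F(\eta\rest\delta,h\cap(\delta\times\delta))=g(\delta)$.
\end{fact}

Up to coding, this is the principle $\Phi_{\mu^+}(S^{\mu^+}_\theta)$ of
\cite{DS}. We have assumed it for $\theta=\cf(\mu)$. For the other $\theta$, even
$\Diamond_{\mu^+}(S^{\mu^+}_\theta)$ follows from $2^\mu=\mu^+$ \cite{Sh922}.

A model of cardinality $\mu$ or $\mu^+$ has an extension of cardinality
$\lambda$. So categoricity gives:
\begin{equation}\label{U}
\text{every model of cardinality $\mu$ or $\mu^+$ embeds in $\EM(\lambda)$.}
\end{equation}
For $\kappa$ infinite, every ordinal $\gamma<\kappa^+$ embeds in the
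lexicographic order ${}^{<\omega}\kappa$. This follows by induction, since each
such $\gamma>1$ is the sum of a sequence of smaller ordinals of length at most
$\kappa$. Hence the models in \eqref{U} all embed in $\EM({}^{<\omega}\mu^+)$,
which has cardinality $\mu^+$.

If $M_0\prec M\univ N\prec N_1$ are bases, then $M_0\univ N_1$, because any
extension of $M_0$ in $\K_\mu$ can be amalgamated with $M$. We use this without
comment.

\begin{lemma}\label{bf}
Let $\langle M_i\mid i<\theta\rangle$ and $\langle N_i\mid i<\theta\rangle$ be
continuous $\univ$-chains. Each isomorphism $M_0\cong N_0$ extends to an
isomorphism $f:M_{<\theta}\cong N_{<\theta}$ with $N_i\subseteq f(M_{i+1})$ for
all $i$.
\end{lemma}

\begin{proof}
We build increasing embeddings $f_i:M_i\to N_i$ for even $i$, taking unions at
limits. As $M_i\univ M_{i+1}$, the map $f_i^{-1}$ extends to an embedding
$N_{i+1}\to M_{i+1}$. As $N_{i+1}\univ N_{i+2}$, the inverse of that embedding
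extends to $f_{i+2}$. Let $f$ be the union.
\end{proof}

\begin{lemma}\label{tree}
Let $\theta\leq\mu$ be regular, and let
$\langle M_\nu\in\K_\mu\mid\nu\in{}^{<\mu^+}2\rangle$ be increasing and
continuous along each branch. Then for some $\nu$ whose length has cofinality
$\theta$, the models $M_{\nu0}$ and $M_{\nu1}$ can be amalgamated over $M_\nu$.
\end{lemma}

\begin{proof}
We may assume that the universes of the $M_\nu$ and of
$U=\EM({}^{<\omega}\mu^+)$ are subsets of $\mu^+$. For $\eta\in{}^{\mu^+}2$ let
$f_\eta$ embed the union along $\eta$ in $U$. Put $F(\nu,h)=1$ iff
$h=f_\eta\rest M_\nu$ for some $\eta$ extending $\nu0$, and take $g$ from Fact
\ref{wd}. For club many $\delta$ we have
$f_g\cap(\delta\times\delta)=f_g\rest M_{g\rest\delta}$. So there is $\delta$ of
cofinality $\theta$ such that $F(\nu,f_g\rest M_\nu)=g(\delta)$, where
$\nu=g\rest\delta$. If $g(\delta)$ were $0$, then $\eta=g$ would make the left
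side $1$. Hence both sides are $1$. Thus $g$ extends $\nu1$, and $f_g$ agrees on
$M_\nu$ with $f_\eta$ for some $\eta$ extending $\nu0$. These two maps give the
amalgam.
\end{proof}

\begin{proposition}\label{bases}
\begin{enumerate}
\item Each $M\in\K_\mu$ extends to a base.
\item For each base $M$ there is $N$ with $M\univ N$.
\item The union of a $\univ$-chain of length $<\mu^+$ is a base and a limit
model.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Otherwise we can grow a tree from $M$ in which $M_{\nu0}$ and $M_{\nu1}$
never amalgamate over $M_\nu$, contrary to Lemma \ref{tree}.

(2) Up to isomorphism over $M$, there are at most $2^\mu=\mu^+$ extensions of
$M$ in $\K_\mu$. Amalgamating them one after another gives a model of
cardinality at most $\mu^+$ that is universal over $M$. By \eqref{U} we may take
it inside $\EM(\lambda)$. Say $M\prec\EM(X)$, where $X\subseteq\lambda$ and
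$|X|=\mu$. Form $J$ from $X$ by inserting a copy of ${}^{<\omega}\mu$ immediately
below each point, and one more at the end. Every $Y$ of cardinality $\mu$ with
$X\subseteq Y\subseteq\lambda$ embeds in $J$ over $X$. So $\EM(J)$ is universal
over $M$, and we let $N$ be a base extending it.

(3) Let $\theta$ be least such that some $\univ$-chain
$\langle M_i\mid i<\theta\rangle$ has a union $M$ that is not a base. Passing to
a cofinal subchain shows that $\theta$ is regular. By minimality, a
$\univ$-chain of length $\theta$ remains one when each term at a limit index is
replaced by the union of its predecessors. So by Lemma \ref{bf}, every
$\univ$-chain of length $\theta$ starting at $M_0$ has union isomorphic to $M$.

Grow a tree from $M_0$ using (1) and (2). Let each of $M_{\nu0},M_{\nu1}$ be a
base that is universal over a base extending $M_\nu$. When $M_\nu$ is not a base,
arrange that they do not amalgamate over $M_\nu$. If the length of $\nu$ has
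cofinality $\theta$, then $M_\nu$ is the union of a $\univ$-chain of length
$\theta$ starting at $M_0$, so it is not a base. This contradicts Lemma
\ref{tree}. Hence all the unions are bases. The replacement above now makes any
$\univ$-chain continuous, so they are also limit models.
\end{proof}

\section{Galois-types as Orbits}\label{s:types}

Fix a continuous $\univ$-chain $\langle C_\alpha\mid\alpha<\mu^+\rangle$ and let
$\C$ be its union. Each model in $\K_\mu$ embeds in $\C$, since by \eqref{U} it
embeds in an extension of $C_0$. By Lemma \ref{bf}, $\C$ is therefore unique up
to isomorphism. We may assume that $\C\prec\EM(\lambda)$.

From now on bases and limit models are $\prec$-submodels of $\C$. A subset of
$\C$ is \emph{small} if it has cardinality at most $\mu$. We write $\Aut_A(\C)$
for the group of automorphisms fixing $A$ pointwise, and $\bar a\equiv_A\bar b$
if one of them maps $\bar a$ to $\bar b$.

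\begin{lemma}\label{hom}
\begin{enumerate}
\item Each embedding $f$ of a base $M$ in $\C$ extends to an automorphism of
$\C$.
\item If $M\univ N$, then each small set is mapped into $N$ by a member of
$\Aut_M(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $\alpha$ large and apply Lemma \ref{bf} to the chains
$M,C_\alpha,C_{\alpha+1},\dots$ and $f(M),C_\alpha,C_{\alpha+1},\dots$. For (2),
embed a large $C_\alpha$ in $N$ over $M$ and use (1).
\end{proof}

In particular, for a base $M$ we have $\tp(a/M)=\tp(b/M)$ iff $a\equiv_Mb$.
Indeed, an amalgam of bases witnessing the equality embeds in $\C$, and both of
its maps then extend to automorphisms.

Call two sequences from $\EM(\lambda)$ \emph{similar} if the map induced by some
order isomorphism between subsets of $\lambda$ takes one to the other. They are
\emph{similar over $X$} if the isomorphism can be chosen to extend the identity
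on $X$.

\begin{lemma}\label{similar}
Let $e_1,e_2$ embed a base $B$ in $\EM(\lambda)$, and let $\bar c_1,\bar c_2$ be
sequences from $B$ of length $<\mu^+$. If $e_1(\bar c_1)$ and $e_2(\bar c_2)$ are
similar, then an automorphism of $\C$ maps $\bar c_1$ to $\bar c_2$.
\end{lemma}

\begin{proof}
Let $\pi:Z_1\to Z_2$ witness similarity, with $|Z_1|\leq\mu$. Choose
$Y_l\supseteq Z_l$ of cardinality $\mu$ with $e_l(B)\prec\EM(Y_l)$. Amalgamate
the orders $Y_1,Y_2$ along $\pi$ into a linear order $L$ of cardinality $\mu$,
and embed $\EM(L)$ in $\C$. We get embeddings $k_1,k_2:B\to\C$ with
$k_1(\bar c_1)=k_2(\bar c_2)$, and both extend to automorphisms.
\end{proof}

Let $X\subseteq\lambda$ and $|X|\leq\mu$. The \emph{position} of $\xi<\lambda$
over $X$ consists of the least member of $X\cup\{\lambda\}$ that is $\geq\xi$,
together with the information whether it equals $\xi$. The \emph{description} of
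$\tau(u)$ over $X$ consists of $\tau$, the order relations among the entries of
$u$, and their positions over $X$. There are at most $\mu$ descriptions, and
elements with the same description are similar over $X$. This is Morley's count
\cite{Mo}. With Lemma \ref{similar} it gives:

\begin{corollary}\label{stable}
Let $A\subseteq\C\cap\EM(X)$ with $|X|\leq\mu$. If $a,b\in\C$ are similar over
$X$, then $a\equiv_Ab$. Hence $\Aut_A(\C)$ has at most $\mu$ orbits on $\C$ for
every small $A$.
\end{corollary}

\section{Invariant Types}\label{s:inv}

\begin{definition}
A \emph{global type} $p$ assigns to each small $A$ an orbit $p|A$ of
$\Aut_A(\C)$ on $\C$, so that $p|B\subseteq p|A$ when $A\subseteq B$. We write
$a\models p|A$ for $a\in p|A$. The type is \emph{$M$-invariant} if
$g(p|A)=p|g(A)$ for all small $A$ and all $g\in\Aut_M(\C)$. It is
\emph{algebraic} if some $A$ meets $p|A$.
\end{definition}

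\begin{lemma}\label{unique}
Let $N\univ M$ and let $p,q$ be $N$-invariant.
\begin{enumerate}
\item If $p|M=q|M$, then $p=q$. So there are at most $\mu$ $N$-invariant types.
\item If $p$ is algebraic, then $p|M\subseteq M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $A$, choose $h\in\Aut_N(\C)$ with $h(A)\subseteq M$. If $p|M=q|M$, then
$p|h(A)=q|h(A)$, so $p|A=q|A$. The bound follows from Corollary \ref{stable}. If
$d\in A$ realizes $p|A$, then $p|M\subseteq p|h(A)=\{h(d)\}\subseteq M$.
\end{proof}

The next lemma is Shelah's tree argument for splitting \cite[Claim 3.3]{Sh394}.

\begin{lemma}\label{invariant}
Every global type $p$ is $C_\alpha$-invariant for some $\alpha<\mu^+$.
\end{lemma}

\begin{proof}
Suppose not. Any automorphism maps club many $C_\beta$ onto themselves. So we can
choose a continuous subchain $\langle N_i\mid i\leq\mu\rangle$ of the $C_\alpha$
and $g_i\in\Aut_{N_i}(\C)$ such that
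\[
g_i(N_{i+1})=N_{i+1}\quad\text{and}\quad g_i(p|N_{i+1})\neq p|N_{i+1}.
\]
For $\nu\in{}^{\leq\mu}2$ we define automorphisms $f_\nu$ so that $f_\nu$ agrees
with $f_{\nu\restriction i}$ on $N_i$. Start with the identity. For $\nu$ of
length $i$ let $f_{\nu0}=f_\nu$ and $f_{\nu1}=f_\nu g_i$. At limits use Lemma
\ref{hom}(1).

The set $A=\bigcup\{f_\nu(N_{i+1})\mid i<\mu,\ \nu\in{}^i2\}$ is small, as
$2^{<\mu}=\mu$. Let $a\models p|N_\mu$. If $\eta,\eta'\in{}^\mu2$ extend $\nu0$
and $\nu1$ respectively, with $\nu$ of length $i$, then
\[
f_\nu^{-1}f_\eta(a)\in p|N_{i+1}\quad\text{and}\quad
f_\nu^{-1}f_{\eta'}(a)\in g_i(p|N_{i+1}).
\]
These are different orbits over $N_{i+1}$, so
$f_\eta(a)\not\equiv_Af_{\eta'}(a)$. We have found $2^\mu$ orbits over $A$,
contrary to Corollary \ref{stable}.
\end{proof}

We come to the central step. It takes the place of \cite[Theorem 2.2.1]{ShVi}.

\begin{theorem}[Local character]\label{local}
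Let $M$ be the union of a $\univ$-chain $\langle M_i\mid i<\theta\rangle$ with
$\theta<\mu^+$, and let $a,b\in\C$.
\begin{enumerate}
\item There are $i<\theta$ and an $M_i$-invariant type $p$ with $a\models p|M$.
\item If $a\equiv_{M_i}b$ for all $i<\theta$, then $a\equiv_Mb$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may assume that $\theta$ is regular and the chain is continuous. Suppose
that $a$ is a counterexample. Fix $\beta$ with $M_0\prec C_\beta$, and let $S$ be
the set of $\delta\in(\beta,\mu^+)$ of cofinality $\theta$. For $\delta\in S$,
apply Lemma \ref{bf} to the given chain and to $M_0$ followed by a cofinal
continuous subchain of $\langle C_\alpha\mid\beta<\alpha<\delta\rangle$ of length
$\theta$. By Lemma \ref{hom} we get an automorphism $f_\delta$ such that
$f_\delta(M)=C_\delta$ and each $C_\alpha$ with $\alpha<\delta$ lies in some
$f_\delta(M_i)$. Put $a_\delta=f_\delta(a)$. By the choice of $a$,
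\begin{equation}\label{bad}
\text{if $\alpha<\delta$ and $p$ is $C_\alpha$-invariant, then }
a_\delta\not\models p|C_\delta.
\end{equation}

Fix a representation $\tau(u)$ of each element of $\C$, and let $X_\alpha$ be the
set of ordinals used for the elements of $C_\alpha$. The sets $X_\alpha$ have
cardinality at most $\mu$ and increase continuously. The description of
$a_\delta$ over $X_\delta$ mentions finitely many members of $X_\delta$, and
these lie in $X_\alpha$ for some $\alpha<\delta$. By Fodor's lemma one $\alpha$
serves for stationarily many $\delta$. That leaves only $\mu$ possible
descriptions. So the description of $a_\delta$ over $X_\delta$ is the same for
all $\delta$ in a stationary set $S'\subseteq S$.

Let $\delta<\varepsilon$ be in $S'$. The common description determines how the
ordinals in $a_\delta$ and in $a_\varepsilon$ compare with each member of
$X_\delta\subseteq X_\varepsilon$. Thus $a_\delta$ and $a_\varepsilon$ are
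similar over $X_\delta$, and $a_\delta\equiv_{C_\delta}a_\varepsilon$ by
Corollary \ref{stable}. We may therefore define a global type $p$ by letting
$p|A$ be the orbit of $a_\delta$ over $A$, for any $\delta\in S'$ with
$A\subseteq C_\delta$. By Lemma \ref{invariant}, $p$ is $C_\alpha$-invariant for
some $\alpha$. Any $\delta\in S'$ above $\alpha$ contradicts \eqref{bad}.

(2) By (1) there are $i$ and $M_i$-invariant types $p,q$ with $a\models p|M$ and
$b\models q|M$. They agree over $M_{i+1}$, so $p=q$ by Lemma \ref{unique}.
\end{proof}

A failure of symmetry should give an order, and hence too many types. This idea
is Shelah's, and it is applied to splitting in \cite{VV,Vas1}. For invariant
types it can be carried out in one step.

\begin{theorem}[Symmetry]\label{symmetry}
Let $M$ be a base and let $p,q$ be $M$-invariant. If $a\models p|M$ and
$b\models q|Ma$, then $a\models p|Mb$.
\end{theorem}

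\begin{proof}
For $i<\mu^+$ choose $a_i$ realizing $p$ and $b_i$ realizing $q$ over
$M\cup\{a_j,b_j\mid j<i\}$. Fix $X\subseteq\lambda$ of cardinality $\mu$ with
$M\prec\EM(X)$. By the pigeonhole principle and Ramsey's theorem, there is a
subsequence, which we reindex by $\omega$, such that $a_i=\sigma(u_i)$ and
$b_i=\tau(u_i)$ for fixed terms $\sigma,\tau$, and all pairs $(u_i,u_j)$ with
$i<j$ have the same quantifier-free order type over $X$. Invariance of $q$ gives
$(a,b)\equiv_M(a_0,b_1)$. Since $a_1\models p|Mb_0$ and $p$ is invariant, it is
enough to show that $(a_0,b_1)\equiv_M(a_1,b_0)$.

Choose a base $B$ containing $M,a_0,b_0,a_1,b_1$. Choose $Y\subseteq\lambda$ of
cardinality $\mu$, containing $X,u_0,u_1$, with $B\prec\EM(Y)$. Order
$I={}^\mu\mathbb Q$ lexicographically, and let $I_0$ be the set of eventually
zero sequences. Then $|I|=\mu^+$, $|I_0|=\mu$, and between any two points of $I$
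lies a point of $I_0$.

By compactness there is a linear order $L\supseteq X$ with tuples $v_x$
($x\in I$) such that, for $x<y$, the pair $(v_x,v_y)$ has the order type of
$(u_0,u_1)$ over $X$. Linear orders amalgamate, so we may assume that for all
$x<y$ some order embedding $Y\to L$ over $X$ sends $(u_0,u_1)$ to $(v_x,v_y)$,
and that $|L|\leq\mu^+$. Write $a^x=\sigma(v_x)$ and $b^x=\tau(v_x)$. We obtain
embeddings $k_{xy}:B\to\EM(L)$ over $M$ with
\[
k_{xy}(a_0,b_0,a_1,b_1)=(a^x,b^x,a^y,b^y).
\]

By \eqref{U} there is an embedding $e:\EM(L)\to\EM(\lambda)$. Take
$Z\subseteq\lambda$ of cardinality $\mu$ such that $\EM(Z)$ contains $e(M)$ and
$e(b^y)$ for all $y\in I_0$. There are $x<z$ in $I$ such that $e(a^x)$ and
$e(a^z)$ have the same description over $Z$. Pick $y\in I_0$ between them, and
let $\bar m$ enumerate $M$. Then the sequences
\[
ek_{xy}(\bar m,a_0,b_1)=e(\bar m,a^x,b^y)\quad\text{and}\quad
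ek_{yz}(\bar m,a_1,b_0)=e(\bar m,a^z,b^y)
\]
are similar. Lemma \ref{similar} gives $(a_0,b_1)\equiv_M(a_1,b_0)$.
\end{proof}

\section{Towers of Invariant Types}\label{s:towers}

We use the towers of \cite{ShVi,Va1}, with invariant types in place of
non-splitting types.

\begin{definition}
Let $\alpha<\mu^+$ be a limit ordinal. A \emph{tower} of length $\alpha$ is a
sequence $T=\langle M_i,a_i,p_i\mid i<\alpha\rangle$ such that
\begin{enumerate}
\item the \emph{levels} $M_i$ form an increasing chain of limit models;
\item $p_i$ is a non-algebraic global type that is $N$-invariant for some
$N\univ M_i$;
\item $a_i\in M_{i+1}$ and $a_i\models p_i|M_i$.
\end{enumerate}
We call $(a_i,p_i)$ the \emph{mark} at $i$, and put $\Top(T)=M_{<\alpha}$. The
tower is \emph{continuous} if $M_\gamma=M_{<\gamma}$ for all limit
$\gamma<\alpha$. It is \emph{amalgamable} if $M_{<\gamma}$ is a base for all
limit $\gamma\leq\alpha$. An \emph{extension} of $T$ is a tower with the same
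length and marks, whose levels $M'_i$ satisfy $M_i\univ M'_i$.
\end{definition}

\begin{lemma}\label{union}
Given a sequence of towers of limit length $<\mu^+$, each extending the earlier
ones, the levelwise union is a tower extending them all. It is continuous if
they are.
\end{lemma}

\begin{proof}
Each new level is the union of a $\univ$-chain, so it is a limit model. By
Theorem \ref{local}(2), $a_i$ realizes $p_i$ over the new $i$th level. The rest
is immediate.
\end{proof}

In \cite{Va1} a tower carries limit models $N_i\univ M_i$ instead of the types
$p_i$. The requirements are that $a_i\in M_{i+1}\setminus M_i$ and that
$\tp(a_i/M_i)$ does not $\mu$-split over $N_i$. An extension keeps the $a_i$ and
$N_i$, and the other terms have the meaning given above. In the language of
orbits, $\tp(a/M)$ \emph{does not $\mu$-split over $N$} if $h(a)\equiv_{h(P)}a$
whenever $h\in\Aut_N(\C)$ and $P$ is a base with $N\prec P\prec M$ and
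$h(P)\prec M$. Hypothesis 1 is a statement about these towers, so we check that
it applies to ours.

\begin{lemma}\label{hyp}
Under Hypothesis 1, each continuous tower in our sense has an amalgamable
extension.
\end{lemma}

\begin{proof}
Let $p_i$ be $N$-invariant with $N\univ M_i$. Choose $N\univ N'\univ N''$ with
$N'$ a limit model, and move $N''$ into $M_i$ over $N$. The image $N_i$ of $N'$
is a limit model, $N_i\univ M_i$, and $p_i$ is $N_i$-invariant. Also
$a_i\notin M_i$, as $p_i$ is not algebraic. It remains to show that for each base
$M\succ M_i$,
\[
a_i\models p_i|M\iff\tp(a_i/M)\text{ does not $\mu$-split over }N_i.
\]
If $a_i\models p_i|M$ and $h,P$ are as above, then $a_i$ and $h(a_i)$ both
realize $p_i|h(P)$. Conversely, take $h\in\Aut_{N_i}(\C)$ with $h(M)\prec M_i$.
Non-splitting gives $h(a_i)\equiv_{h(M)}a_i$. So $h(a_i)\models p_i|h(M)$, and
$a_i\models p_i|M$ by invariance.
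\end{proof}

\part{Uniqueness of Limit Models}

We shall build $\omega$ towers whose tops form a $\univ$-chain, so that the union
is a $(\mu,\omega)$-limit. Section \ref{s:cont} provides the step from one tower
to the next. In Section \ref{s:main} we choose the marks so that the same union,
read along the levels, is a $(\mu,\theta)$-limit.

\section{Continuous Extensions of Towers}\label{s:cont}

An extension $T'$ of $T$ is \emph{roomy} if for each $i$ there is a base
$B_i\univ M'_i$ containing $M_i$ and $M'_{<i}$. The levels of $T'$ then form a
$\univ$-chain, so $T'$ is amalgamable. The next lemma plays the role of Theorem
III.10.1 and Proposition II.7.2 of \cite{Va1}. As in \cite{Va3}, symmetry is what
lets the new element in.

\begin{lemma}\label{roomy}
For each $b\in\C$, each amalgamable tower
$T=\langle M_i,a_i,p_i\mid i<\alpha\rangle$ has a roomy extension whose top
contains $b$.
\end{lemma}

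\begin{proof}
Call an increasing sequence $\langle A_i\mid i<\alpha\rangle$ of small sets
\emph{complete} if the following holds for each limit $\gamma\leq\alpha$: given
automorphisms $\langle g_i\mid i<\gamma\rangle$ with
$g_j\rest A_i=g_i\rest A_i$ for $i<j$, some automorphism agrees with every $g_i$
on $A_i$.

\begin{claim}\label{cl}
If $\langle A_i\mid i<\alpha\rangle$ is complete, $M_i\subseteq A_i$ and
$a_i\models p_i|A_i$ for all $i$, then $T$ has a roomy extension with
$A_i\subseteq M'_i$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl}]
We choose automorphisms $g_i$, bases $B_i$ and limit models $N_i$ such that
\begin{enumerate}
\item[(a)] $g_i$ agrees with $g_j$ on $A_ja_j$ for $j<i$;
\item[(b)] $g_i(A_i)\cup N_{<i}\subseteq B_i\univ N_i$;
\item[(c)] $a_i\models p_i|g_i^{-1}(N_i)$.
\end{enumerate}
At stage $i$, first take an automorphism $h$ satisfying (a). Use the identity at
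$0$, the previous map at a successor, and completeness at a limit (note that
$a_j\in A_{j+1}$). Choose $B_i$ and $N_i$ satisfying (b) for $h$. Since
$A_i\subseteq h^{-1}(N_i)$ and $a_i\models p_i|A_i$, there is
$k\in\Aut_{A_i}(\C)$ with $k(a_i)\models p_i|h^{-1}(N_i)$. Then $g_i=hk$ still
satisfies (a) and (b), and it satisfies (c) by invariance.

Finally let $g$ agree with every $g_i$ on $A_i$, and put $M'_i=g^{-1}(N_i)$. The
map $g^{-1}g_i$ fixes $A_ia_i$, so (c) gives $a_i\models p_i|M'_i$. The bases
$g^{-1}(B_i)$ contain the $A_i$ and show that the extension is roomy.
\end{proof}

Since $T$ is amalgamable, its sequence of levels is complete by Lemma
\ref{hom}(1). So $T$ has a roomy extension. Replacing $T$ by it, we may assume
that the levels form a $\univ$-chain. By Theorem \ref{local} there are $r<\alpha$
and an $M_r$-invariant $q$ with $b\models q|M_{<\alpha}$. Put $A_i=M_i$ for $i<r$
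and $A_i=M_ib$ for $i\geq r$. It suffices to check the hypotheses of the claim.

For $i\geq r$ we have $b\models q|M_ia_i$, so $a_i\models p_i|A_i$ by Theorem
\ref{symmetry}. For completeness, let $\langle g_i\mid i<\gamma\rangle$ be given,
and take $g$ agreeing with every $g_i$ on $M_i$. If $\gamma\leq r$ we are done.
Otherwise put $b'=g^{-1}g_r(b)$. For $r\leq i<\gamma$ the map $g^{-1}g_i$ fixes
$M_i$ and sends $b$ to $b'$. By Theorem \ref{local}(2), some
$k\in\Aut_{M_{<\gamma}}(\C)$ sends $b$ to $b'$. Then $gk$ agrees with every $g_i$
on $A_i$.
\end{proof}

The induction below follows \cite[Theorem II.7.1]{Va1}. By working inside a roomy
extension we avoid the direct limits used there.

\begin{theorem}\label{cont}
Assume Hypothesis 1. Let $T$ be a tower that is continuous or amalgamable, and
let $B$ be a base. Then $T$ has a continuous extension whose top is a limit model
universal over $B$.
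\end{theorem}

\begin{proof}
We use induction on the length $\alpha$.

\emph{Step 1: if $T$ is any tower of length $\alpha$ and $T'$ is a roomy
extension of $T$, then $T$ has a continuous extension with the same top as $T'$.}

Let the bases $B_i\univ M'_i$ witness roominess. For limit $\gamma\leq\alpha$ we
build a continuous extension $U^\gamma$ of $T\rest\gamma$ with top
$M'_{<\gamma}$. For limit $\gamma<\alpha$ we also build a continuous extension
$V^\gamma$ of $U^\gamma$, whose top $N_\gamma$ is a limit model with
\[
B_\gamma\univ N_\gamma\prec M'_\gamma.
\]
To get $V^\gamma$, apply the induction hypothesis to $U^\gamma$ and $B_\gamma$.
Then move the result into $M'_\gamma$ by a member of $\Aut_{B_\gamma}(\C)$. This
fixes the levels and marks of $U^\gamma$, because
$M'_{<\gamma}\subseteq B_\gamma$. The towers $U^\gamma$ are defined as follows.
\begin{itemize}
\item $U^\omega=T'\rest\omega$.
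\item The levels of $U^{\gamma+\omega}$ are those of $V^\gamma$, followed by
$N_\gamma,M'_{\gamma+1},M'_{\gamma+2},\dots$. This sequence is continuous at
$\gamma$. The display above gives $M_\gamma\univ N_\gamma$ and
$a_\gamma\models p_\gamma|N_\gamma$.
\item If $\gamma$ is a limit of limit ordinals, $U^\gamma$ is the levelwise union
of the $V^\beta$ for limit $\beta<\gamma$. Here $V^{\beta'}\rest\beta$ extends
$V^\beta$ for $\beta<\beta'$, so Lemma \ref{union} applies below each $\beta$.
The top is $\bigcup_\beta N_\beta=M'_{<\gamma}$.
\end{itemize}
The tower $U^\alpha$ completes Step 1.

\emph{Step 2.} Enumerate $\C$ as $\{b_\zeta\mid\zeta<\mu^+\}$ and put $T^0=T$.
Given $T^\zeta$, use Lemma \ref{hyp} (if $T^\zeta$ is not amalgamable), then
Lemma \ref{roomy}, and then Step 1. This yields a continuous extension
$T^{\zeta+1}$ whose top contains $b_\zeta$. At limits take unions. The tops of
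the $T^\zeta$ form a continuous chain of small sets with union $\C$. Hence
$\Top(T^\delta)=C_\delta$ for club many $\delta$, and any large enough limit
ordinal $\delta$ in this club will do.
\end{proof}

\section{Proof of the Uniqueness Theorem}\label{s:main}

We need one more lemma. Its proof is Shelah's argument that saturated models are
model homogeneous \cite[II.1.14]{Shh}.

\begin{lemma}\label{sat}
Let $\langle M_i\mid i\leq\mu\rangle$ be an increasing continuous chain of bases
such that $M_{i+1}$ meets every orbit of $\Aut_{M_i}(\C)$ on $\C$. Then
$M_0\univ M_\mu$.
\end{lemma}

\begin{proof}
Let $N\in\K_\mu$ extend $M_0$. We may assume that
$N=\{c_i\mid i<\mu\}\prec\C$. Define automorphisms $g_i$ for $i\leq\mu$, with
$g_j\rest M_i=g_i\rest M_i$ for $i<j$. Start with the identity, and use Lemma
\ref{hom}(1) at limits. Given $g_i$, choose $k\in\Aut_{M_i}(\C)$ with
$g_i^{-1}(c_i)\in k(M_{i+1})$ and put $g_{i+1}=g_ik$. Then
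$c_i\in g_{i+1}(M_{i+1})$ for all $i$, so $g_\mu^{-1}$ embeds $N$ in $M_\mu$ over
$M_0$.
\end{proof}

\begin{theorem}[Uniqueness of limit models]\label{main}
Suppose that Assumption \ref{assm} and Hypothesis 1 hold. For $l=1,2$ let
$\theta_l<\mu^+$ be a limit ordinal and let $M_l\in\K_\mu$ be a
$(\mu,\theta_l)$-limit over $M$. Then $M_1$ and $M_2$ are isomorphic over $M$.
\end{theorem}

\begin{proof}
We may assume that $M\prec\C$. Fix a limit ordinal $\theta<\mu^+$. By Lemma
\ref{bf} it suffices to find one model that is both a $(\mu,\omega)$-limit and a
$(\mu,\theta)$-limit over $M$.

Let $\alpha$ be the ordinal product $\mu\cdot\mu\cdot\theta$, and let
$E=\{\mu\cdot\xi\mid\xi<\mu\cdot\theta\}$. Each ordinal below $\alpha$ is
uniquely $i+z$ with $i\in E$ and $z<\mu$. Partition $\mu$ into sets $Z_n$
($n<\omega$) of cardinality $\mu$. We construct amalgamable towers $T^n$ of
length $\alpha$, with levels $M^n_j$, which are continuous for $n>0$.

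To start, apply Theorem \ref{local} to $\langle C_k\mid k<\omega\rangle$ and an
element outside $C_\omega$. We get a $C_\omega$-invariant type $p$, which is not
algebraic by Lemma \ref{unique}(2). Choose a $\univ$-chain of limit models
$\langle M^0_j\mid j<\alpha\rangle$ with $M^0_0$ universal over $M$ and over
$C_\omega$. Mark each $j$ by $p$ and a realization of $p|M^0_j$ in $M^0_{j+1}$.
This defines $T^0$.

Given $T^n$, take a roomy extension $T'$, with levels $M'_j$. For each $i\in E$,
list the non-algebraic $M^n_i$-invariant types as
$\langle q_{i+z}\mid z\in Z_n\rangle$, allowing repetitions. This is possible
because $p$ is one of them and there are at most $\mu$. For $j=i+z$ with $i\in E$
and $z\in Z_n$, replace the mark of $T'$ at $j$ by $(d_j,q_j)$, where
$d_j\in M'_{j+1}$ realizes $q_j|M'_j$. Such an element exists since
$M'_j\univ M'_{j+1}$. As $M^n_i\univ M'_j$, the result is again an amalgamable
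tower. By Theorem \ref{cont} it has a continuous extension $T^{n+1}$ with
$\Top(T^n)\univ\Top(T^{n+1})$. Being continuous with a base as its top, $T^{n+1}$
is amalgamable. The sets $Z_n$ are disjoint, so the new marks are never replaced
later.

The model $M^*=\bigcup_n\Top(T^n)$ is a $(\mu,\omega)$-limit over $M$. Put
$M^*_j=\bigcup_nM^n_j$ for $j<\alpha$. Each $M^*_j$ is the union of a
$\univ$-chain, hence a base. The $M^*_j$ form a continuous chain with union
$M^*$.

\begin{claim}\label{full}
If $i\in E$ and $c\in\C$, then $c\equiv_{M^*_i}d$ for some $d\in M^*_{i+\mu}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{full}]
We may assume that $c\notin M^*_i$. By Theorem \ref{local}(1),
$c\models q|M^*_i$ for some $n$ and some $M^n_i$-invariant $q$. By Lemma
\ref{unique}(2), $q$ is not algebraic. So $q=q_j$ for some $j=i+z$ with
$z\in Z_n$. For every $m>n$ the pair $(d_j,q)$ is the mark of $T^m$ at $j$, and
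therefore $d_j\equiv_{M^m_i}c$. Theorem \ref{local}(2) gives
$d_j\equiv_{M^*_i}c$, and $d_j\in M^*_{j+1}\subseteq M^*_{i+\mu}$.
\end{proof}

By the claim and Lemma \ref{sat}, we have
$M^*_{\mu\cdot\mu\cdot\xi}\univ M^*_{\mu\cdot\mu\cdot(\xi+1)}$ for all
$\xi<\theta$. Thus $M^*$ is a $(\mu,\theta)$-limit over $M^*_0$. Since $M$ is a
base and $M\prec M^*_0$, it is also a $(\mu,\theta)$-limit over $M$.
\end{proof}

\part{Conclusion}

\section{The Role of the Hypotheses}\label{s:hyp}

Categoricity entered only through \eqref{U}. Hypothesis 1 entered only through
Lemma \ref{hyp}, which is also the only place where splitting is used. In
particular Theorems \ref{local} and \ref{symmetry} hold under Assumption
\ref{assm} alone.

\begin{remark}
Suppose that the union of each continuous increasing chain of limit models, of
length $<\mu^+$, is a base. This is the assumption of \cite{Va4}. It holds if
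either the bases or the limit models are closed under unions of chains of length
$<\mu^+$, which are Hypotheses 2 and 3 of \cite{Va1}. Every continuous tower is
then amalgamable, so the proof of Theorem \ref{main} goes through without Lemma
\ref{hyp} and without Hypothesis 1.
\end{remark}

We have not proved the unconditional claim of \cite{ShVi}, which is listed as
open in \cite{Vas1}. It would follow from a positive answer to the next question.

\begin{question}
Does the conclusion of Lemma \ref{hyp} follow from Assumption \ref{assm} alone?
\end{question}

\end{document}
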